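\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rd}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\len}{\mathit{len}}

\begin{document}
\title{Computing the Growth Rate of Petri Net and Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Growth Rates of Petri Net and Context-Free Languages}
\institute{}
\maketitle

\begin{abstract}
The growth rate of a language is the exponential rate at which the number of its words increases with their length. It is known to be computable for regular languages, unambiguous context-free grammars, and deterministic machines with reversal-bounded counters. The existing methods count runs, so they do not apply when a word may have many runs. In this paper, we show that the growth rate can be computed to any precision for the language of every vector addition system with states (VASS, or Petri net), with nondeterminism, silent transitions, and acceptance by reachability. We prove the same for every context-free language, even in the presence of reversal-bounded counters. This settles the nondeterministic case left open by Cui, Dang, Fischer, and Ibarra. For unambiguous VASS, the growth rate is an algebraic number that can be computed exactly. With ambiguity, exact computation is impossible: equality of growth rates is undecidable already for one counter.
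\end{abstract}

\section{Introduction}

\textbf{Formal Languages \& VASS} The behaviours of a discrete system form a language, and a basic quantitative question about a language is how many words it has. Typically, the number of words of length at most $n$ is roughly $\gamma^n$ for some constant $\gamma$, called the \emph{growth rate}. Its logarithm is known as the entropy, channel capacity, or information rate of the language, and its study goes back to Shannon~\cite{Shannon} and to Chomsky and Miller~\cite{CM}. Two standard models of infinite-state systems are \emph{context-free grammars}, which describe recursion, and \emph{vector addition systems with states (VASS)}, which describe concurrency and are equivalent to Petri nets.

\smallskip\noindent
\textbf{Growth Rates} For a regular language, the growth rate is obtained from the adjacency matrix of a deterministic automaton. In 1970, Kuich~\cite{Kuich} determined it for \emph{unambiguous} context-free grammars, and Kaminger~\cite{Kaminger} proved it uncomputable for context-sensitive ones. Cui, Dang, Fischer, and Ibarra~\cite{CDFI} showed how to compute it for \emph{deterministic} machines with reversal-bounded counters. For nondeterministic machines they obtained only upper bounds.

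These algorithms rest on a bijection between words and runs, which ambiguity destroys. VASS bring a second obstacle. Their counters must stay non-negative at every step, so even counting runs is at least as hard as the reachability problem. This leads to the following questions: \emph{Is the growth rate computable for nondeterministic counter machines and for arbitrary context-free grammars? Is it computable for Petri nets? When can it be found exactly?}

\smallskip\noindent
\textbf{Our Setting} We consider labelled VASS with silent transitions that accept by reaching a given configuration. We also consider \emph{$\Z$-grammars}, i.e., context-free grammars whose rules carry integer vectors that must sum to zero. These generate the languages of pushdown automata with reversal-bounded counters. We make no assumption on ambiguity, connectivity, or the number of counters.

\smallskip\noindent
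\textbf{Our Results} We show that
\begin{enumerate}
\item The growth rate of every VASS language and of every $\Z$-grammar language exists as a limit and is \emph{computable} to any given precision.
\item For an unambiguous VASS, the growth rate is an \emph{algebraic} number and can be computed exactly.
\item Equality of growth rates is \emph{undecidable}, even for VASS with one counter.
\end{enumerate}
Result~\textbf{1.} covers all context-free languages and answers the question left open in~\cite{CDFI}. We know of no earlier algorithm for ambiguous grammars or for general VASS. By~\textbf{3.}, the approximation in~\textbf{1.} cannot be replaced by an exact computation as in~\textbf{2.}

The method comes from the termination analysis of probabilistic VASS by Br\'azdil, Chatterjee, Ku\v{c}era, Novotn\'y, and Velan~\cite{BCKNV}, which builds on~\cite{BCKNVZ}. They summarize the recurrent behaviours of a system by finitely many \emph{increments}. Either a hyperplane separates the increments and gives an upper bound, or a combination of increments can be repeated in a \emph{scheme} and gives a lower bound. We add to each increment the amount of information it carries, and obtain matching bounds on the number of words.

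\smallskip\noindent
\textbf{Paper Organization.} Section~\ref{sec-prelim} fixes the notation. Section~\ref{sec-main} proves~\textbf{1.} It starts with an outline (Subsection~\ref{sec-outline}), presents the algorithm and the upper bound (Subsection~\ref{sec-alg}), and then gives the lower bounds for grammars (Subsection~\ref{sec-lower}) and VASS (Subsection~\ref{sec-vass}). Section~\ref{sec-exact} deals with \textbf{2.} and \textbf{3.} The three longer proofs are in the appendix.

\smallskip\noindent
\textbf{Related Work.} Besides~\cite{Kuich,CDFI}, earlier work concerns mainly the distinction between polynomial and exponential growth. For context-free languages see~\cite{BG,GKRS}, and for reversal-bounded counters see~\cite{Baumann}. Czerwi\'nski, Hofman, and Zetzsche~\cite{CHZ} decide boundedness of VASS languages. As we do, they use the decomposition of runs due to Mayr, Kosaraju, and Lambert~\cite{Mayr,Kosaraju,Lambert}. None of these results determines the rate of exponential growth.

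Runs of a VASS with one state are lattice walks in an orthant. Under non-degeneracy assumptions, Garbit and Raschel~\cite{GR} express their growth rate as the minimum of a Laplace transform. Our formula in Section~\ref{sec-exact} uses the same exponential tilting, and applies to any steps, control states, and starting point. Michaliszyn and Otop~\cite{MO} study expected values of nondeterministic weighted automata, which are likewise approximable in several cases but not exactly computable. Our proof of~\textbf{3.} is similar in spirit to their negative results. The topological entropy of languages studied in~\cite{SB} is a different notion.

\section{Preliminaries}\label{sec-prelim}

We write $\N$ for the non-negative integers. Vectors are compared component-wise, and the \emph{support} of a vector is the set of its non-zero positions. Let $\Sigma$ be a finite non-empty alphabet. For $L\subseteq\Sigma^*$, let $L_{\le n}$ be the set of words of $L$ of length at most $n$. The \emph{growth rate} of $L$ is
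\[
 \gamma(L)=\lim_{n\to\infty}|L_{\le n}|^{1/n},
\]
if the limit exists. For $L\ne\emptyset$, we denote by $\underline H(L)$ and $\overline H(L)$ the lower and upper limits of $\frac1n\ln|L_{\le n}|$. For infinite $L$, the value $\overline H(L)$ does not change if we count words of length exactly $n$, so it is the usual information rate. If finitely many languages have growth rates, the growth rate of their union is the maximum of these.

\subsection{Grammars with Counters}

\begin{definition}
A \emph{$\Z$-grammar} of dimension $D$ is a tuple $\G=(V,\Sigma,R,S)$, where $V$ is a finite set of nonterminals, $S\in V$, and $R$ is a finite set of rules $A\to\alpha$ with $A\in V$ and $\alpha\in(V\cup\Sigma)^*$, $|\alpha|\le2$. Every rule has an \emph{effect} in $\Z^D$.
\end{definition}

A \emph{tree} is a finite derivation tree. Its nodes are rule applications, and a node has one child for each nonterminal on the right-hand side of its rule. The nonterminal \emph{of} a node is the left-hand side. The \emph{size} of a tree is its number of nodes, and its \emph{height} is the largest number of nodes on a path from the root. Its \emph{yield} is the derived word, and its effect $\Delta$ is the sum of the effects of its nodes. A tree is \emph{accepting} if its root nonterminal is $S$ and its effect is zero. The yields of accepting trees form the language $L(\G)$.

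A \emph{context} is a tree with one missing subtree, called the hole. A \emph{pump} on $A$ is a context describing a derivation $A\Rightarrow^*uAu'$ with $u,u'\in\Sigma^*$, and its yield is the pair $(u,u')$. We allow the empty pump. A pump on $A$ can be inserted above any node with nonterminal $A$, and a pump occurring in a tree can be deleted.

Context-free grammars are the case $D=0$. Reversal-bounded counters can be replaced by integer counters that are tested only at the end~\cite{Greibach,Baumann}. Hence, the usual translation of pushdown automata into grammars turns a pushdown automaton with reversal-bounded counters into a $\Z$-grammar.

\subsection{Labelled VASS}

\begin{definition}
A \emph{VASS} of dimension $d$ is a tuple $\A=(Q,\Sigma,T,q_{in},q_{out})$, where $Q$ is a finite set of states, $q_{in},q_{out}\in Q$, and $T\subseteq Q\times(\Sigma\cup\{\eps\})\times\Z^d\times Q$ is a finite set of transitions.
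\end{definition}

For a path $\pi$, we write $\lab(\pi)\in\Sigma^*$ for its label and $\Delta(\pi)\in\Z^d$ for the sum of its vectors. A \emph{cycle} is a closed path, possibly empty and not necessarily simple. An \emph{accepting run} is a path from $q_{in}$ to $q_{out}$ with effect zero whose prefixes all have non-negative effect. The labels of accepting runs form $L(\A)$. The VASS is \emph{unambiguous} if no word labels two accepting runs.

Other initial and final counter values can be encoded by silent transitions. Acceptance by control state can be encoded by silently emptying the counters one after another. Both encodings preserve unambiguity.

\section{Computability of Growth Rates}\label{sec-main}

Our main result is the following:

\begin{theorem}\label{thm-main}
Let $L$ be the language of a VASS or of a $\Z$-grammar. Then $\gamma(L)$ exists. There is an algorithm which, given the VASS or the grammar and a rational $\eta>0$, outputs a rational number within $\eta$ of $\gamma(L)$.
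\end{theorem}

No efficient algorithm exists for VASS. If all transitions of $\A$ are silent, then $L(\A)\{a,b\}^*$ has growth rate $2$ or $0$ according to whether $\A$ has an accepting run, and this question is Ackermann-hard~\cite{CO,Leroux}.

\subsection{Outline of Techniques}\label{sec-outline}

We use two running examples. The VASS $\A_1$ has one state and three loops: a loop labelled $a$ with effect $+1$, and loops labelled $b$ and $c$ with effect $-1$. The VASS $\A_2$ is obtained by changing the label $c$ to $a$. They have the same runs, but $\gamma(L(\A_1))=2\sqrt2$ and $\gamma(L(\A_2))=2$. Indeed, $L(\A_2)$ consists of the words of even length in which no prefix has more $b$'s than $a$'s.

We group short cycles (or pumps) by the length $\ell$ of their label and by their effect $v$. Each group is an \emph{increment}. Let $N$ be the number of \emph{different labels} in the group. To test whether the language grows faster than $e^{hn}$, we consider the vectors $(v,\ \ln N-h\ell)$. The last component measures how much more information the increment carries than the rate $h$ allows.

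As in~\cite{BCKNV}, there are two cases. In the first, some combination of these vectors has effect zero and a positive last component. We then repeat the combination many times, choosing the labels freely, and obtain more than $e^{hn}$ words. In the second, all the vectors lie below a hyperplane with a normal $(w,1)$. We then cut an arbitrary long run into short pieces and use $w$ to bound the number of words. Describing the cuts costs only $O(\log b/b)$ per letter when the pieces have size $b$. This explicit error term makes the rate computable.

\begin{example}
For $\A_1$, the single loops give the conditions $w\le h$ and $\ln2-w\le h$, so $h\ge\frac12\ln2$. The four labels $ab,ac,ba,ca$ of effect zero give $h\ge\ln2$. Longer cycles raise the bound towards $\ln(2\sqrt2)$.
\end{example}

For VASS, the repetition must also keep the counters non-negative. We first split the runs into finitely many families in which every counter is either stored in the control state or can be made large. Within such a family, a bounded prefix and suffix provide enough room for any number of repetitions.

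\subsection{The Algorithm}\label{sec-alg}

Fix a $\Z$-grammar $\G$ in which every nonterminal is the root nonterminal of some tree. Let $\nu=|V|$, let $M$ bound the absolute values of the entries of all rule effects, and put $\lambda=\nu2^{\nu+1}$.

For $b\in\N\cup\{\infty\}$ and a tuple $\tau=(A,\ell,\ell',v)$, let $N_b(\tau)$ be the number of pairs in $\Sigma^\ell\times\Sigma^{\ell'}$ that are yields of pumps on $A$ with effect $v$ and size at most $b$. If $N_b(\tau)\ge1$, we call $\tau$ a \emph{$b$-increment} on $A$, and write $|\tau|=\ell+\ell'$ and $v_\tau=v$. For finite $b$, there are finitely many $b$-increments.

\begin{definition}
A \emph{$b$-certificate} is a pair $(h,w)\in\R_{\ge0}\times\R^D$ such that
\begin{equation}\label{eq-cert}
 \ln N_b(\tau)+w\cdot v_\tau\ \le\ h\,|\tau| \qquad\text{for every $b$-increment }\tau .
\end{equation}
We denote by $h_b$ the infimum of $h$ over all $b$-certificates.
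\end{definition}

The pair $(\ln|\Sigma|,0)$ is always a certificate. For finite $b$, the number $h_b$ is the optimum of a linear program, so the infimum is attained. The algorithm solves this program for a large enough $b$. Its error is bounded by
\[
 E(b)=\frac{2\lambda(\lambda+1)\ln(X_b+1)}{b},\qquad\text{where } X_b=|R|\,(2b+1)^2(2Mb+1)^D .
\]
Note that $E(b)\to0$ as $b\to\infty$.

\begin{lemma}\label{lem-lp}
For finite $b$, the number $h_b$ can be computed to any precision.
\end{lemma}
\begin{proof}
We compute all $N_b(\tau)$ by enumerating pumps. If $|\tau|=0$, then $\ln N_b(\tau)=0$. For the other increments, replace $\ln N_b(\tau)$ by a rational number within $\eta$. A solution of either program becomes a solution of the other when $h$ is increased by $\eta$. So the optima differ by at most $\eta$. \qed
\end{proof}

The next lemma says that a certificate for short pumps controls trees of every size. It is proved in Appendix~\ref{app-count}.

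\begin{lemma}\label{lem-count}
Let $\lambda\le b<\infty$ and let $(h,w)$ be a $b$-certificate. There is a constant $K$ such that for all $A\in V$, $n\in\N$, and $\theta\in\R$, at most
\[
 K\exp\bigl((h+E(b))\,n-\theta\bigr)
\]
words of length $n$ are yields of trees $t$ with root nonterminal $A$ and $w\cdot\Delta(t)\ge\theta$.
\end{lemma}

\begin{lemma}\label{lem-upper}
Let $\lambda\le b<\infty$. Then $h_b\le h_\infty\le h_b+E(b)$. Moreover, every non-empty $L\subseteq L(\G)$ satisfies $\overline H(L)\le h_b+E(b)$.
\end{lemma}
\begin{proof}
We have $h_b\le h_\infty$ because $N_b\le N_\infty$. Take a $b$-certificate $(h_b,w)$ and put $h'=h_b+E(b)$. Lemma~\ref{lem-count} with $A=S$ and $\theta=0$ gives $\overline H(L)\le h'$.

Now let $\tau$ be an $\infty$-increment on $A$. Fix a tree with root nonterminal $A$, and let $n_0$ be the length of its yield and $v_0$ its effect. By stacking $m$ pumps of the increment $\tau$ above it, we obtain $N_\infty(\tau)^m$ different words of length $m|\tau|+n_0$, all with effect $mv_\tau+v_0$. By Lemma~\ref{lem-count},
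\[
 m\ln N_\infty(\tau)\le\ln K+h'(m|\tau|+n_0)-w\cdot(mv_\tau+v_0).
\]
Dividing by $m$ and letting $m\to\infty$ shows that $(h',w)$ is an $\infty$-certificate. \qed
\end{proof}

When no certificate exists, we obtain the combination needed for the lower bounds.

\begin{lemma}\label{lem-farkas}
Let $b<\infty$ and $0\le h<h_b$. There are numbers $a_\tau\in\N$, indexed by the $b$-increments, such that $\sum_\tau a_\tau v_\tau=0$ and the quantities
\[
 I(a)=\sum_\tau a_\tau\ln N_b(\tau),\qquad \len(a)=\sum_\tau a_\tau|\tau|
\]
satisfy $\len(a)>0$ and $I(a)>h\cdot\len(a)$.
\end{lemma}
\begin{proof}
For this $h$, the system~\eqref{eq-cert} has no solution $w$. Farkas' lemma gives real $a_\tau\ge0$ with $\sum_\tau a_\tau v_\tau=0$ and $I(a)>h\cdot\len(a)$. Rational points are dense in the cone $\{a\ge0\mid\sum_\tau a_\tau v_\tau=0\}$, and the inequality is strict. So we can take $a$ rational and then scale it to integers. Finally, $\len(a)=0$ would imply $I(a)=0$, which contradicts the strict inequality. \qed
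\end{proof}

\subsection{Lower Bound for Grammars}\label{sec-lower}

A $\Z$-grammar is \emph{full} if some accepting tree contains all its nonterminals.

\begin{lemma}\label{lem-lower-gram}
If $\G$ is full, then $\underline H(L(\G))\ge h_b$ for every finite $b$.
\end{lemma}
\begin{proof}
The language is non-empty, so we may assume $h_b>0$. Let $0\le h<h_b$ and take $a$ from Lemma~\ref{lem-farkas}. Fix an accepting tree containing all nonterminals, with yield of length $n_0$, and choose in it one node for each nonterminal.

For every $\tau$, in a fixed order, insert $ma_\tau$ pumps of the increment $\tau$ above the node chosen for its nonterminal. The total effect stays zero, and the yield has length $n_0+m\cdot\len(a)$. The two parts of the yield of each inserted pump occupy positions that do not depend on which pumps were chosen. Hence, we obtain at least $e^{mI(a)}$ different words. As $m$ is arbitrary, $\underline H(L(\G))\ge I(a)/\len(a)>h$. \qed
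\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{thm-main} for Grammars.} Call $U\subseteq V$ \emph{good} if it is the set of nonterminals of some accepting tree. This is decidable. By Parikh's theorem~\cite{Parikh}, the vectors counting the rules of the trees with root $S$ form an effectively semilinear set, and goodness imposes linear conditions on these vectors.

For a good $U$, the restriction $\G_U$ of $\G$ to $U$ is full, and $L(\G)$ is the union of the languages $L(\G_U)$. If no set is good, then $L(\G)=\emptyset$. By Lemmas~\ref{lem-upper} and~\ref{lem-lower-gram} applied to $\G_U$, the language $L=L(\G_U)$ satisfies
\begin{equation}\label{eq-sandwich}
 h_b\ \le\ \underline H(L)\ \le\ \overline H(L)\ \le\ h_b+E(b)\qquad\text{for all finite }b\ge\lambda .
\end{equation}
So $\gamma(L)$ exists. We approximate $\ln\gamma(L)$ by choosing $b$ with $E(b)$ small and applying Lemma~\ref{lem-lp}. Since $\gamma(L)\le|\Sigma|$, this also approximates $\gamma(L)$. Finally, we take the maximum over all good $U$. \qed

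\subsection{Lower Bound for VASS}\label{sec-vass}

Fix a VASS $\A$ of dimension $d$. We cannot simply ignore the non-negativity of the counters. For example, two differently labelled loops with effects $(1,-1)$ and $(-1,1)$ give growth rate $2$ over the integers, but neither is enabled at $(0,0)$. We therefore begin by decomposing $\A$.

\smallskip\noindent
\textbf{Chains.} A \emph{chain} $\C$ consists of the following data.
\begin{itemize}
\item Sets $J_0,\dots,J_k\subseteq\{1,\dots,d\}$ of \emph{free} counters, and finite strongly connected graphs $G_0,\dots,G_k$ with roots $r_0,\dots,r_k$. A node of $G_j$ is a state of $\A$ together with values in $\N$ for the counters outside $J_j$. An edge is a transition of $\A$ that changes the state and these values accordingly. A graph may consist of one node and no edges. Nodes of different graphs are regarded as different.
\item Transitions $t_1,\dots,t_k$, where $t_j$ leads from the state of $r_{j-1}$ to the state of $r_j$. The states of $r_0$ and $r_k$ are $q_{in}$ and $q_{out}$.
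\item Vectors $x_j,y_j\in(\N\cup\{\omega\})^d$ that agree with $r_j$ outside $J_j$. They satisfy $x_0=y_k=0$ and $x_j=y_{j-1}+\Delta(t_j)$ for $1\le j\le k$, where $\omega$ absorbs addition.
\end{itemize}
Let $\Omega_j$ be the set of $\omega$-positions of $x_j$, and put $\Omega_{k+1}=\emptyset$. Thus, $\Omega_0=\emptyset$, and the $\omega$-positions of $y_j$ form $\Omega_{j+1}$. A \emph{flow} is a tuple $c=(c_0,\dots,c_{k+1})$ of vectors in $\N^d$ such that the support of $c_j$ is contained in $\Omega_j$.

Consider a path $\pi_0t_1\pi_1\cdots t_k\pi_k$, where $\pi_j$ is a cycle on $r_j$ in $G_j$, started with all counters zero. It is a \emph{$\Z$-run} of $\C$ if the counter vectors just before and just after each $\pi_j$ are non-negative and agree with the finite entries of $x_j$ and $y_j$, respectively. It is a \emph{run} of $\C$ if, in addition, no counter is ever negative. Runs of $\C$ are accepting runs of $\A$, and their labels form $L(\C)$.

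\begin{definition}\label{def-perfect}
A chain is \emph{perfect} if the following conditions hold.
\begin{description}
\item[(a)] It has a $\Z$-run.
\item[(b)] There are a flow $e$, with the support of each $e_j$ equal to $\Omega_j$, and cycles $\varphi_j$ on $r_j$ that use every edge of $G_j$ and satisfy $\Delta(\varphi_j)=e_{j+1}-e_j$.
\item[(c)] For every $j$, some cycle $\alpha_j$ on $r_j$ has positive effect on each counter in $J_j\setminus\Omega_j$, and keeps these counters non-negative when it starts at $x_j$.
\item[(d)] For every $j$, some cycle $\delta_j$ on $r_j$ has negative effect on each counter in $J_j\setminus\Omega_{j+1}$, and keeps these counters non-negative when it ends at $y_j$.
\end{description}
\end{definition}

We use the following classical result in the form given by Lambert~\cite{Lambert}. See also~\cite{Mayr,Kosaraju,LS}.

\begin{theorem}[Decomposition theorem]\label{thm-klm}
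From a VASS $\A$, one can compute finitely many perfect chains such that every accepting run of $\A$ is a run of one of them.
\end{theorem}

In~\cite{Lambert}, chains are called marked graph-transition sequences. Conditions (a) and (b) say that the characteristic equation is solvable and has a homogeneous solution of full support. We have expressed them by cycles using Euler's theorem. Conditions (c) and (d) provide the covering sequences.

\smallskip\noindent
\textbf{From Chains to Grammars.} Fix a perfect chain $\C$. Let $\hat x_j$ be $x_j$ with $\omega$ replaced by $0$. In a run of $\C$, the counter vector before $\pi_j$ is $\hat x_j+c_j$ for some flow $c$. Hence,
\begin{equation}\label{eq-flow}
 \Delta(\pi_j)=c_{j+1}-c_j+\kappa_j ,
\end{equation}
where $\kappa_j=\hat x_{j+1}-\Delta(t_{j+1})-\hat x_j$ for $j<k$, and $\kappa_k=-\hat x_k$.

We define a $\Z$-grammar $\G_\C$ whose counters form $k+1$ blocks of size $d$, numbered $0,\dots,k$. Its nonterminals are the nodes of $\C$ and new symbols $Y_1,\dots,Y_k$, and it starts in $r_0$. The rules are:
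\begin{itemize}
\item $p\to\lab(t)\,q$ with effect $\Delta(t)$ in block $j$, for each edge $t$ from $p$ to $q$ in $G_j$;
\item $r_{j-1}\to\lab(t_j)\,Y_j$ and $Y_j\to r_j$, both with effect zero;
\item for each $i\in\Omega_j$, a \emph{transfer} $Y_j\to Y_j$ that adds $1$ to counter $i$ of block $j$ and subtracts $1$ from counter $i$ of block $j-1$;
\item $r_k\to\eps$ with effect $(-\kappa_0,\dots,-\kappa_k)$.
\end{itemize}
By~\eqref{eq-flow}, we have $L(\C)\subseteq L(\G_\C)$: given a run, apply the transfer of counter $i$ at $Y_j$ exactly $c_j(i)$ times. Every nonterminal is the root of a tree. The pumps on a node are the cycles on it, and the pumps on $Y_j$ are the sequences of transfers. From now on, increments and the numbers $h_b$ refer to $\G_\C$.

\smallskip\noindent
\textbf{Scheme.} Let $0\le h<h_b$ and take $a$ from Lemma~\ref{lem-farkas}. Let $c_j(i)$ be the total number of transfers of counter $i$ at $Y_j$ in this combination. Then $c$ is a flow, and block $j$ of the equation $\sum_\tau a_\tau v_\tau=0$ says that the increments on the nodes of $G_j$ have total effect $c_{j+1}-c_j$.

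For every increment $\tau$ on a node, fix $N_b(\tau)$ cycles of this increment with pairwise different labels. Fix also an integer $\mu\ge1$. A \emph{round} in $G_j$ follows $\varphi_j$. At its first visit to each node $p$, it executes one \emph{segment} for every increment $\tau$ on $p$, in a fixed order. The segment consists of $\mu a_\tau$ cycles, each chosen freely from the fixed ones. The pieces of $\varphi_j$ play the role of the switches of~\cite{BCKNV}. Every round in $G_j$ has effect
\[
 (\mu c_{j+1}+e_{j+1})-(\mu c_j+e_j),
\]
and $\mu c+e$ is a flow. The \emph{scheme for $m$} consists of $m$ rounds in every $G_j$.

\smallskip\noindent
\textbf{From Schemes to Runs.} The next lemma is a variant of Lambert's iteration lemma. What matters for us is that the additional cycles do not depend on $m$. The proof is in Appendix~\ref{app-iter}.

\begin{lemma}\label{lem-iter}
Let $c$ be a flow. For each $j$, let $\Rd_j$ be a finite set of cycles on $r_j$ with effect $c_{j+1}-c_j$. There are cycles $\pi_j',\pi_j''$ on $r_j$ such that, for all $m\in\N$ and all $\rho_{j,1},\dots,\rho_{j,m}\in\Rd_j$, the cycles $\pi_j=\pi_j'\rho_{j,1}\cdots\rho_{j,m}\pi_j''$ form a run of $\C$.
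\end{lemma}

\begin{lemma}\label{lem-lower-vass}
We have $L(\C)\neq\emptyset$ and $\underline H(L(\C))\ge h_b$ for every finite $b$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem-iter} with $m=0$ gives a run, so we may assume $h_b>0$. Construct the rounds above for some $0\le h<h_b$, and apply Lemma~\ref{lem-iter} to the flow $\mu c+e$ and the sets of rounds. Let $\Phi=\sum_j|\lab(\varphi_j)|$.

Transfers contribute neither to $I(a)$ nor to $\len(a)$. Hence, the scheme for $m$ yields runs whose labels have length $n_0+m(\mu\cdot\len(a)+\Phi)$, where $n_0$ does not depend on $m$. The label of each freely chosen cycle occupies a fixed position, so there are at least $e^{m\mu I(a)}$ different labels. Therefore,
\[
 \underline H(L(\C))\ \ge\ \frac{\mu I(a)}{\mu\cdot\len(a)+\Phi}.
\]
As $\mu\to\infty$, the right-hand side tends to $I(a)/\len(a)>h$. \qed
\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{thm-main} for VASS.} By Theorem~\ref{thm-klm}, $L(\A)$ is a computable finite union of languages $L(\C)$ of perfect chains. Each of them satisfies~\eqref{eq-sandwich} by Lemmas~\ref{lem-upper} and~\ref{lem-lower-vass}. We conclude as for grammars. \qed

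\smallskip
Together with Lemma~\ref{lem-upper}, the bounds~\eqref{eq-sandwich} also give
\begin{equation}\label{eq-hinf}
 \ln\gamma(L(\C))=h_\infty .
\end{equation}

\section{Exact Growth Rates \& Conclusion}\label{sec-exact}

We now ask for the exact value. For unambiguous VASS, the infinitely many conditions on an $\infty$-certificate reduce to finitely many polynomial inequalities.

\begin{theorem}\label{thm-alg}
If $\A$ is unambiguous, then $\gamma(L(\A))$ is algebraic, and its minimal polynomial and an isolating interval can be computed from $\A$.
\end{theorem}
\begin{proof}
It suffices to treat one perfect chain $\C$ of $\A$.

We first show that two different cycles $\chi,\chi'$ on a node $p$ of $G_j$ cannot have both the same label and the same effect. Suppose they do. Choose $s$ such that $\varphi_j^s$ uses every edge more often than $\chi$. By Euler's theorem, some cycle on $r_j$ has the edge counts of $\varphi_j^s$ minus those of $\chi$, and this cycle visits $p$. Inserting $\chi$ or $\chi'$ at the first visit gives two cycles $\rho\ne\rho'$ with the same label and with effect $s(e_{j+1}-e_j)$. Apply Lemma~\ref{lem-iter} with $m=1$, the flow $se$, $\Rd_j=\{\rho,\rho'\}$, and $\Rd_i=\{\varphi_i^s\}$ for $i\ne j$. A path in $G_j$ is determined by its first node and its transitions. So we obtain two accepting runs of $\A$ with the same label, a contradiction.

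Thus, for an increment $\tau$ on a node, $N_\infty(\tau)$ is the number of \emph{cycles} of this increment. Given $h\ge0$ and $w=(w_0,\dots,w_k)$, define matrices $B_j$ by
\[
 B_j(p,q)=\sum_{t\text{ edge of }G_j\text{ from }p\text{ to }q}\exp\bigl(w_j\cdot\Delta(t)-h|\lab(t)|\bigr).
\]
We claim that~\eqref{eq-cert} holds for all $\infty$-increments on the nodes of $G_j$ iff $B_j$ has spectral radius at most $1$.

Suppose that~\eqref{eq-cert} holds. The cycles with $m$ edges belong to polynomially many increments, and each increment contributes at most $1$ to the trace of $B_j^m$. So the trace grows at most polynomially, and the spectral radius is at most $1$.

Conversely, suppose that the spectral radius is at most $1$. Then $B_j^m(p,p)\le1$ for all $m$ and $p$. Let $\tau$ be an increment on $p$, and let $s$ bound the number of edges of its finitely many cycles. Concatenating $m$ of them gives $N_\infty(\tau)^m$ different cycles, so
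\[
 \bigl(N_\infty(\tau)\,e^{w\cdot v_\tau-h|\tau|}\bigr)^m\ \le\ \sum_{i=0}^{ms}B_j^i(p,p)\ \le\ ms+1 .
\]
Letting $m\to\infty$ gives~\eqref{eq-cert}, which proves the claim.

Since $G_j$ is strongly connected, the Perron--Frobenius theorem shows that the spectral radius is at most $1$ iff $B_j\beta\le\beta$ for some positive vector $\beta$. For the increments on $Y_j$, condition~\eqref{eq-cert} says that $w_j(i)\le w_{j-1}(i)$ for all $i\in\Omega_j$. Now substitute $z=e^h$ and $\xi_j(i)=e^{w_j(i)}$. By~\eqref{eq-hinf}, $\gamma(L(\C))$ is the infimum of all $z\ge1$ for which there are positive reals $\xi_j(i)$ and $\beta(p)$ satisfying
\begin{align*}
 \xi_j(i)&\le\xi_{j-1}(i) &&\text{for } 1\le j\le k,\ i\in\Omega_j,\\
 \sum_{t:\,p\to q} z^{-|\lab(t)|}\,\beta(q)\prod_{i=1}^d\xi_j(i)^{\Delta(t)(i)}&\le\beta(p) &&\text{for } 0\le j\le k,\ p\in G_j,
\end{align*}
where the sum ranges over the edges of $G_j$ leaving $p$. This infimum is defined by a first-order formula over the reals with rational coefficients. The theorem follows by quantifier elimination~\cite{Tarski}. \qed
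\end{proof}

\begin{example}
The VASS $\A_1$ is itself a perfect chain with one node. The system reduces to $\xi+2/\xi\le z$, and the least feasible $z$ is $2\sqrt2$.
\end{example}

Every VASS becomes unambiguous when each transition is labelled by its own name. Hence, for walks confined to $\N^d$ with any finite step set, finite-state control, and starting point, the growth rate is a computable algebraic number. This holds for both fixed and free endpoints.

Theorem~\ref{thm-alg} does not extend to all VASS, because equality of algebraic numbers is decidable. The following is proved in Appendix~\ref{app-undec}.

\begin{theorem}\label{thm-undec}
It is undecidable whether the languages of two given one-dimensional VASS have the same growth rate.
\end{theorem}

These languages are context-free, so the result applies to both models of Theorem~\ref{thm-main}. Several questions remain. We do not know whether a VASS language can have a transcendental growth rate, or whether its growth rate can be compared with a given rational number. It would also be interesting to combine the two parts of Theorem~\ref{thm-main} and treat VASS with a pushdown store.

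\appendix
\section{Proofs}

\subsection{A proof of Lemma~\ref{lem-count}}\label{app-count}

We need two facts about derivation trees. They combine a standard way of cutting trees with the pump decomposition familiar from proofs of Parikh's theorem.

Call a pump \emph{small} if it is non-empty and has size at most $\lambda$. A tree of height at most $\nu$ has fewer than $2^\nu$ nodes. A tree of height greater than $\nu$ contains a small pump. Indeed, it has a subtree of height $\nu+1$, which has fewer than $2^{\nu+1}$ nodes and repeats a nonterminal on its longest path.

\begin{lemma}\label{lem-size}
If a tree has a yield of length $n$ and contains no small pump with empty yield, then its size is at most $\lambda(n+1)$.
\end{lemma}
\begin{proof}
Every subtree with empty yield has height at most $\nu$, and hence fewer than $2^\nu$ nodes. This settles the case $n=0$.

Let $n\ge1$. A node is \emph{live} if its subtree has a non-empty yield. A live node is \emph{idle} if its rule contains no terminal and exactly one of its children is live. Every other live node has a terminal in its rule or has two live children, so there are at most $2n$ of these.

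Suppose that a downward path has $\nu$ consecutive idle nodes. Together with the next live node, they repeat a nonterminal. This gives a non-empty pump with empty yield and size at most $\nu2^\nu$, which is excluded. So there are at most $2n\nu$ live nodes. Each has at most one child that is not live. Hence, the size is at most $2n\nu\cdot2^\nu=\lambda n$. \qed
\end{proof}

\begin{lemma}\label{lem-skel}
Let $b\ge1$. Every tree of size $s$ is obtained from a tree of size at most $2(\lambda+1)(s/b+1)$, called its \emph{skeleton}, by inserting above every node one possibly empty pump of size at most $b$.
\end{lemma}
\begin{proof}
Process the nodes bottom-up. Mark a node if, together with the nodes reachable from it downwards through unmarked nodes only, it forms a set of more than $b$ nodes. These sets are disjoint, so at most $s/b$ nodes are marked. Mark also the root, and close the marked set under least common ancestors. Now at most $2(s/b+1)$ nodes are marked.

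Every connected component of unmarked nodes has size at most $b$. By the closure property, at most one marked node lies directly below it, so it is a tree or a context. The number of components is at most twice the number of marked nodes. The skeleton keeps all marked nodes, and some nodes of each component chosen as follows.

Suppose the component is a tree with root nonterminal $A$. Keep a node with nonterminal $A$ that has no proper descendant with nonterminal $A$. The part of the component outside the subtree of this node is a pump. Continue in the subtrees of its children, which use fewer nonterminals. In total, we keep at most $2^\nu-1$ nodes.

Suppose the component is a context with root nonterminal $A$. Go to the last occurrence of $A$ on the path from the root to the hole, the hole included. The part above this occurrence is a pump. If the occurrence is the hole, place the pump above the marked node that fills the hole, and stop. Otherwise, keep this node, treat its side subtree (if any) as in the previous paragraph, and continue towards the hole. The nonterminal $A$ does not occur again on this path. In total, we keep at most $\nu2^\nu=\lambda/2$ nodes.

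Each pump lies within one component, so its size is at most $b$. Each kept node receives at most one pump. The skeleton has at most $\lambda+1$ nodes per marked node. \qed
\end{proof}

We now prove Lemma~\ref{lem-count}. Since $b\ge\lambda$, condition~\eqref{eq-cert} implies that a small pump with effect $v$ and $\ell$ letters in its yield satisfies $w\cdot v\le h\ell$. Every tree can be reduced to a tree of height at most $\nu$ by deleting small pumps, and there are finitely many trees of such height. Hence, there is a constant $\kappa$ such that every tree $t^\circ$ with a yield of length $n^\circ$ satisfies
\begin{equation}\label{eq-skel}
 w\cdot\Delta(t^\circ)\le hn^\circ+\kappa .
\end{equation}

Let $u$ be one of the words to be counted. Choose a smallest tree $t$ with root nonterminal $A$, yield $u$, and $w\cdot\Delta(t)\ge\theta$. Deleting a small pump with empty yield does not decrease $w\cdot\Delta$, so $t$ contains no such pump. By Lemmas~\ref{lem-size} and~\ref{lem-skel}, $t$ has a skeleton $t^\circ$ of size at most
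\[
 m=2(\lambda+1)\bigl(\lambda(n+1)/b+1\bigr).
\]

The \emph{description} of $t$ lists the nodes of $t^\circ$ in preorder. For each node it records the rule and the $b$-increment of the pump above it. There are at most $X_b$ possibilities per node. So the number of descriptions is at most $(X_b+1)^m\le K_0\,e^{E(b)n}$, where $K_0$ does not depend on $n$.

Fix a description that occurs, with increments $\tau_1,\tau_2,\dots$ It determines $t^\circ$, the length $n^\circ$ of its yield, and $\Delta(t)$. The word $u$ is determined by the description and the yields of the pumps. By~\eqref{eq-cert} and~\eqref{eq-skel}, the number of words with this description is at most
\begin{align*}
 \prod_iN_b(\tau_i)&\le\exp\Bigl(\sum_i\bigl(h|\tau_i|-w\cdot v_{\tau_i}\bigr)\Bigr)\\
 &=\exp\bigl(h(n-n^\circ)-w\cdot\Delta(t)+w\cdot\Delta(t^\circ)\bigr)\ \le\ e^{hn-\theta+\kappa}.
\end{align*}
The lemma follows with $K=K_0e^\kappa$. \qed

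\subsection{A proof of Lemma~\ref{lem-iter}}\label{app-iter}

Take $e$, $\varphi_j$, $\alpha_j$, and $\delta_j$ from Definition~\ref{def-perfect}. Multiply $e$ by a large integer and raise every $\varphi_j$ to the same power. We may then assume that $\varphi_j$ uses every edge more often than $\alpha_j\delta_j$, and that the vectors
\[
 f_j=e_j+\Delta(\alpha_j),\qquad g_j=e_{j+1}-\Delta(\delta_j)
\]
are at least $1$ on $J_j$. For $f_j$, this follows from the scaling on $\Omega_j$ and from (c) on $J_j\setminus\Omega_j$. The argument for $g_j$ uses (d) in the same way. By Euler's theorem, some cycle $\zeta_j$ on $r_j$ has the edge counts of $\varphi_j$ minus those of $\alpha_j\delta_j$. Its effect is $g_j-f_j$.

Let $\sigma_0t_1\cdots t_k\sigma_k$ be a $\Z$-run, and let $s_j,s_j'\ge0$ be its counter vectors before and after $\sigma_j$. Choose $K\in\N$ such that no prefix of any $\alpha_j$, $\delta_j$, $\zeta_j$, $\sigma_j$, or member of $\Rd_j$ changes a counter by more than $K$. Put
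\[
 \pi_j'=\alpha_j^K\zeta_j^K\sigma_j,\qquad \pi_j''=\delta_j^K .
\]
The effect of $\pi_j$ is $\Delta(\sigma_j)+K(e_{j+1}-e_j)+m(c_{j+1}-c_j)$. By induction on $j$, the counter vector is $s_j+Ke_j+mc_j$ before $\pi_j$, and $s_j'+Ke_{j+1}+mc_{j+1}$ after it. Since $e$ and $c$ are flows, we have a $\Z$-run.

It remains to check non-negativity during $\pi_j$. The counters outside $J_j$ are stored in the nodes of $G_j$, so they are non-negative. For the others, we list the counter vectors between consecutive cycles:
\begin{align*}
 &s_j+mc_j+(K-i)e_j+if_j &&\text{after $i$ copies of }\alpha_j,\\
 &s_j+mc_j+(K-i)f_j+ig_j &&\text{after $i$ copies of }\zeta_j,\\
 &s_j'+Kg_j+(m-i)c_j+ic_{j+1} &&\text{after $\sigma_j$ and $i$ cycles from }\Rd_j,\\
 &s_j'+mc_{j+1}+(K-i)g_j+ie_{j+1} &&\text{after $i$ copies of }\delta_j.
\end{align*}
The second and third vectors are at least $K$ on $J_j$. The first is at least $K$ on $\Omega_j$, and the fourth is at least $K$ on $\Omega_{j+1}$. A counter with value at least $K$ stays non-negative during the next cycle.

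Two cases are left. On $J_j\setminus\Omega_j$, every copy of $\alpha_j$ starts at or above $x_j$, so (c) applies. On $J_j\setminus\Omega_{j+1}$, every copy of $\delta_j$ ends at or above $y_j$, so (d) applies. \qed

\subsection{A proof of Theorem~\ref{thm-undec}}\label{app-undec}

A \emph{max-plus automaton} is a finite automaton over an alphabet $\Gamma$, without silent transitions, whose transitions have weights in $\N$. It maps a non-empty word to the largest total weight of an accepting path, or to $-\infty$ if there is none. We put the value of the empty word equal to $0$.

Krob~\cite{Krob} proved that equivalence of min-plus automata is undecidable. Negating the weights and adding the same large constant to all of them gives undecidability for max-plus automata. The maximum of two functions $f,g$ defined by such automata is again defined by one, and $f=g$ iff both are equal to this maximum. So equality is undecidable even under the promise $f\le g$.

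Let $f\le g$ be given, and let $W$ bound the weights of both automata. Put $P=4|\Gamma|2^W$. Take new disjoint alphabets $\Theta$ and $\Xi$ with $|\Theta|=P$ and $|\Xi|=2P$, and define
\[
 L_f=\Bigl\{u_1\#_1\cdots u_m\#_m\,y\ \Bigm|\ m\ge0,\ u_i\in\Gamma^*,\ \#_i\in\Theta,\ y\in\Xi^*,\ |y|\le\sum_if(u_i)\Bigr\}.
\]
A one-dimensional VASS accepts $L_f$. It simulates the automaton on each $u_i$ and adds the weights to the counter. Then it subtracts $1$ for each letter of $y$, and finally it empties the counter silently. We define $L_g$ in the same way.

For $z\in[\frac1{2P},\frac1P]$, let
\[
 S_f(z)=Pz\sum_{u\in\Gamma^*,\ f(u)\ne-\infty}z^{|u|}(2Pz)^{f(u)} .
\]
On this interval, $1\le 2Pz\le2$, so the words of length $n$ contribute at most $(|\Gamma|2^W/P)^n=4^{-n}$ to the sum. Hence, $S_f$ is continuous and strictly increasing, with $S_f(\frac1{2P})\le\frac23$ and $S_f(\frac1P)\ge1$. Let $z_f\in(\frac1{2P},\frac1P]$ be the unique solution of $S_f(z)=1$.

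Fix $z\in(\frac1{2P},\frac1P]$. For every $F\in\N$, the sum of $z^{|y|}$ over all $y\in\Xi^*$ with $|y|\le F$ lies between $(2Pz)^F$ and $\frac{2Pz}{2Pz-1}(2Pz)^F$. Therefore, $\sum_{x\in L_f}z^{|x|}$ converges iff $\sum_mS_f(z)^m$ converges, that is, iff $z<z_f$. It follows that $\gamma(L_f)=1/z_f$, and likewise $\gamma(L_g)=1/z_g$.

If $f=g$, the two growth rates are equal. If $f\ne g$, then $S_f(z)<S_g(z)$ for all $z\in(\frac1{2P},\frac1P]$. In this case $z_g<z_f$, and so $\gamma(L_f)<\gamma(L_g)$. \qed

\end{document}
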